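\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{corol}{Corollary}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof}}{\hfill $\Box$
\medskip\par}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title{On the existence of sectorial solutions for nonlinear $q-$difference-differential equations}
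\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}
{ \small \begin{center}
{\bf Abstract}
\end{center}
\noindent We study arbitrary systems of analytic equations in one complex variable $t$ that relate the values of the unknown functions and of their derivatives at finitely many positive multiples of $t$. We prove that every formal power series solution of $q-$Gevrey growth is, in every direction, the asymptotic expansion of a holomorphic solution on a sector. The growth hypothesis is automatic for scalar equations and for systems whose linearization has full rank, and every formally solvable system has formal solutions that satisfy it. No condition is imposed on the Newton polygon or on the orders of the derivatives. The system may be overdetermined and the formal solution may be singular. The remainders obey the same bounds $CA^nq^{sn^2/2}n!^{s'}$ as the coefficients, with no loss in $s$ or in $s'$. This extends to $q-$difference-differential equations the fundamental existence theorem of Hukuhara, Turrittin, Ramis and Sibuya.\medskip

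\noindent Key words: $q-$difference-differential equations, pantograph equations, formal power series solutions, $q-$Gevrey asymptotic expansions, irregular singularities, loss of derivatives.\\
\noindent 2020 MSC: 34K25, 34M25, 34M30, 39A13.} \bigskip \bigskip

\section{Introduction}

In \cite{lms}, A. Lastra, S. Malek and J. Sanz considered Cauchy problems for the linear equations
\begin{equation}\label{LMS}
((z\partial_{z}+1)^{r_1}(t \sigma_{q})^{r_2} + 1)\partial_{z}^{S}X(t,z) =
\sum_{k=0}^{S-1} b_{k}(z) (t\sigma_{q})^{m_{0,k}}(\partial_{z}^{k}X)(t, zq^{-m_{1,k}}),
\end{equation}
where $\sigma_q$ is the dilation $t\mapsto qt$. Assuming some inequalities between the exponents, and growth conditions on the $q-$Borel transforms of the data, they proved that the formal solution is the asymptotic expansion of a holomorphic one, with $n-$th remainder bounded by $CA^n|q|^{n^2/2}n!^{r_1/r_2}|t|^n$. Two scales of divergence appear here, one due to the dilations and the other to the derivatives. It is natural to ask whether such a statement depends on the shape of the equation.

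For ordinary differential equations it does not. By the fundamental existence theorem, which goes back to M. Hukuhara and H. Turrittin (see \cite{wa}) and whose Gevrey form is due to J.-P. Ramis and Y. Sibuya \cite{rs}, formal solutions of analytic differential equations are asymptotic expansions of actual solutions on all narrow sectors. This theorem underlies the theory of the Stokes phenomenon. For linear $q-$difference equations there is a general theory too \cite{mz,rsz,dr}, and nonlinear examples are studied in \cite{zh06,jo,ho}.

Much less is known when both kinds of operators occur. Formal solutions have $q-$Gevrey growth, as shown by J.-P. B\'ezivin \cite{be} in the linear case and by C. Zhang \cite{zh98} in the nonlinear one. Actual solutions have been constructed for equations of special forms: pantograph equations \cite{km,is,dai}, and partial equations adapted to a Borel-Laplace procedure \cite{lms,ty,ta,lm}. We know of no general existence theorem, even for linear equations in one variable.\medskip

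The purpose of this paper is to prove such a theorem for all analytic systems in one variable. Let $q>1$ and let $E$ be a finite subset of $\N\times\R$. We consider
\begin{equation}\label{main}
F\Big(t,\big((\partial_t^iX)(q^jt)\big)_{(i,j)\in E}\Big)=0,\qquad X=(X_1,\dots,X_m),
\end{equation}
together with a formal solution $\hat X=\sum_{n\ge0}f_nt^n\in\C[[t]]^m$. The map $F$ has any finite number of components, and is holomorphic near the point $(0,((\partial_t^i\hat X)(0))_{(i,j)\in E})$. The exponents $j$ are arbitrary real numbers, so advanced, delayed and neutral terms may coexist and the dilations need not be powers of a single one. We say that $\hat X$ has {\it order} $(s,s')$ if there are $C,A>0$ with
$$
|f_n|\le CA^nM_n,\qquad M_n=q^{sn^2/2}\,n!^{s'},\qquad n\ge0.
$$
Here either $s>0$ and $s'\in\R$, or $s=0$ and $s'>0$. A series which has some order is called $q-$Gevrey.

Our main result (Theorem~\ref{theomain}) is the following. If $\hat X$ has order $(s,s')$, there is a rational number $k\ge0$ such that on every sector of opening less than $\pi/k$ (and less than $\pi s'$ when $s=0$) and of small radius, (\ref{main}) has a holomorphic solution $X$ with
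\begin{equation}\label{remainder}
\Big|X(t)-\sum_{\nu=0}^{n-1}f_\nu t^\nu\Big|\le \tilde C\tilde A^n\,q^{sn^2/2}\,n!^{s'}\,|t|^n,\qquad n\ge0.
\end{equation}
If $k=0$, any finite opening is allowed when $s>0$. For a scalar equation with nonzero linearization, $k$ is at most the largest slope of the differential operator that multiplies the largest dilation. The growth hypothesis holds automatically for scalar equations and for systems of full rank, and in the remaining cases $\hat X$ can be approximated to any order by $q-$Gevrey formal solutions (Theorem~\ref{theoformal}). Hence {\it every system (\ref{main}) with a formal power series solution has holomorphic solutions on all narrow sectors}.

The equations (\ref{LMS}) have two variables and are not particular cases of (\ref{main}). Their model in one variable, $((t\partial_t+1)^{r_1}(t\sigma_q)^{r_2}+1)X=1$, is one, with order $(1,r_1/r_2)$ and $k=0$. Another example is $(t\partial_t)^3X=tX(qt)$, whose solution $\sum q^{n(n-1)/2}t^n/n!^3$ has order $(1,-3)$. Its $q-$Borel transform $\sum\tau^n/n!^3$ has $q-$exponential growth along no ray, so the usual $q-$Laplace integral is not available. Our proof uses no Borel or Laplace transform.

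We start from a function asymptotic to $\hat X$ and correct it. On corrections of size $\exp(-c\log^2|t|/(2\log q))$, the dilation $\sigma_q$ acts roughly as multiplication by $t^{-c}$, so for most $c$ one term of the linearized equation dominates. There are two obstacles to a fixed point argument. The dominated terms may contain more derivatives than the dominant one, and they may evaluate the unknown outside its domain. We remove both by means of an operator which extends bounded holomorphic functions beyond a convex domain, at the price of an error that is extremely small in the interior. A third difficulty is that the linearization of (\ref{main}) may be degenerate or overdetermined. We therefore work with all the analytic relations satisfied by $\hat X$, and we select for each $c$ a square subsystem which controls all of them at that level. After finitely many corrections $c$ is so large that the problem becomes a perturbation of an ordinary differential system, which we solve exactly.

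Some of the tools are adapted from other settings. We use the elimination of principal derivatives of Riquier and Ritt \cite{ri}, the subtraction of Taylor polynomials as in \cite{ma,zh98}, the homogenization used for Gr\"obner bases over valued fields \cite{cm}, and Cauchy kernels with weight factors in the spirit of \cite{ba}. The paths of integration in the last step are chosen as in the classical theory \cite{wa,rs}.

Section~\ref{secring} introduces the ring of relations and proves a finiteness property. The square subsystems are constructed in Section~\ref{seclin}, which also contains Theorem~\ref{theoformal}. The extension operator is the subject of Section~\ref{secext}, and it is applied to the subsystems in Section~\ref{secaux}. In Section~\ref{secflat} we obtain approximate solutions of the whole system with arbitrarily large $c$. The main theorem is proved in Section~\ref{secfinal}, which ends with some remarks on its scope.

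Our notation is as follows. $\N=\{0,1,2,\dots\}$, $h=\log q$, $\theta=t\partial_t$ and $\sigma^jX(t)=X(q^jt)$. We fix a finitely generated subgroup $\Gamma\neq0$ of $\R$ which contains the exponents $j$ of (\ref{main}). $T_N$ is the truncation of a power series after the term in $t^N$, and $\ord$ is the order in $t$. Sectors have their vertex at $0$ and lie on the Riemann surface of the logarithm. $H^\infty(\Omega)$ is the space of bounded holomorphic functions on $\Omega$, with the supremum norm $\|\cdot\|$.

\section{A ring of analytic relations along a formal series}\label{secring}

Let $\hat X\in\C[[t]]^m$. To each index $\alpha=(j,i,l)\in\Gamma\times\N\times\{1,\dots,m\}$ we attach a variable $Y_\alpha$ and the series $\hat Y_\alpha=\theta^i\sigma^j\hat X_l$. Indices and variables are ordered lexicographically. Put
$$
Y_\alpha^{(N)}=t^{-N}(Y_\alpha-T_N\hat Y_\alpha),
$$
and let $\cO_N$ be the ring of convergent power series in $t$ and finitely many of the $Y^{(N)}_\alpha$. Since $Y_\alpha^{(N)}=t(\mathrm{const}+Y_\alpha^{(N+1)})$, we have $\cO_N\subset\cO_{N+1}$.

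\begin{defin}
We set $\cR=\bigcup_N\cO_N[1/t]$. For $G\in\cR$, we denote by $\hat G\in\C((t))$ the result of the substitution $Y_\alpha=\hat Y_\alpha$. The kernel and the image of $G\mapsto\hat G$ are denoted by $\cI$ and $\K$.
\end{defin}

The operators $\theta$ and $\sigma^j$, $j\in\Gamma$, act on $\cR$ by the chain rule. They commute with $G\mapsto\hat G$, so they preserve $\cI$ and $\K$. The partial derivatives $\partial/\partial Y_\alpha$ also act on $\cR$.

\begin{lemma}\label{lemring}
1) If $\hat G\in\C[[t]]$, then $G\in\cO_N$ for all large $N$.\\
2) If $G\in\cI$ and $G\ne0$, then $\cI$ contains an element $Y_\alpha-\varphi$, where $Y_\alpha$ is one of the variables of $G$ and $\varphi\in\cR$ involves only variables of $G$ that are smaller than $Y_\alpha$.
\end{lemma}

\begin{proof}
1) Write $G=t^{-e}G_1$ with $G_1\in\cO_{N_0}$. Each $Y_\alpha^{(N_0)}$ is a polynomial in $t$ plus $t^{N-N_0}Y_\alpha^{(N)}$. Hence $G_1\in g(t)+t^{e}\cO_N$ for $N\ge N_0+e$, with $g$ convergent. As $t^e$ divides $\hat G_1$, it divides $g$.

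2) We use induction on the number of variables, which is positive. Let $Y$ be the greatest one and $Y'$ the list of the others. Suppose that all the derivatives $\partial_Y^nG$ lie in $\cI$. By the formal Taylor formula, $G(t,Y,\hat Y')$ is then the zero series. So the coefficients of $G$ as a power series in $Y^{(N)}$ lie in $\cI$, and the induction hypothesis applies to a nonzero one.

Otherwise, we replace $G$ by one of these derivatives times a power of $t$, and assume that $G\in\cI\cap\cO_N$ and that the value of $\partial G/\partial Y^{(N)}$ has finite order $e$. Write $Y^{(N)}=P+t^{e+1}Z$ and $Y'^{(N)}=P'+t^{2e+2}Z'$, where $P,P'$ are polynomials in $t$, $Z=Y^{(N+e+1)}$ and $Z'=Y'^{(N+2e+2)}$. Then
$$
G=G(t,P,P')+t^{e+1}\frac{\partial G}{\partial Y^{(N)}}(t,P,P')\,Z+t^{2e+2}G_2(t,Z,Z')
$$
with $G_2$ convergent. The coefficient of $Z$ in the second term has order $2e+1$. Since $\hat G=0$ and $\hat Z(0)=0$, the first term has order at least $2e+2$. Thus $t^{-2e-1}G=aZ+tG_3(t,Z,Z')$ with $a\in\C\setminus\{0\}$. By the implicit function theorem this is a unit times $Z-\phi(t,Z')$, with $\phi$ convergent. Therefore $Z-\phi\in\cI$, which gives the result.
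\end{proof}

By 1), an element $G$ with $\hat G\neq 0$ is a power of $t$ times a unit of some $\cO_N$, so $\K$ is a field. Again by 1), elements $G$ with $\hat G\in\C[[t]]$ can be substituted in any function holomorphic near the constant terms $\hat G(0)$. In particular, {\it the components of the left hand side of (\ref{main}) are elements of $\cI$}. Also, if $Y_\alpha-\varphi\in\cI$, we may substitute $\varphi$ for $Y_\alpha$ in any $G\in\cR$, and this changes $G$ by a multiple of $Y_\alpha-\varphi$.

\begin{prop}\label{propbasis}
There exist $r_1,\dots,r_m\in\N\cup\{\infty\}$ and finitely many elements $H_\nu\in\cI$, each of the form $Y_{(0,i,l)}$ minus a function of smaller variables, with the following properties. Call $Y_{(j,i,l)}$ free if $j<0$, or if $j=0$ and $i<r_l$.\\
1) Every $G\in\cI$ is an $\cR$-linear combination of elements $\theta^i\sigma^jH_\nu$ whose greatest variables are distinct.\\
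2) For $r_l<\infty$ there is $K_l=Y_{(0,r_l,l)}-\varphi_l\in\cI$, where $\varphi_l$ involves only free variables.\\
3) Every $H_\mu$ lies in the ideal generated by the $\theta^iK_l$ and by the $\theta^i\sigma^jH_\nu$ with $j<0$.
\end{prop}

\begin{proof}
Let $\gamma_1,\dots,\gamma_r$ be a basis of $\Gamma$ made of positive numbers, and $\Gamma_+=\sum\N\gamma_n$. The set $\mathcal A=\Gamma_+\times\N\times\{1,\dots,m\}$ is well ordered. Call $\alpha\in\mathcal A$ principal if $Y_\alpha-\varphi\in\cI$ for some $\varphi$ involving only smaller indices of $\mathcal A$. Applying $\theta$ and the $\sigma^{\gamma_n}$, we see that the set of principal indices is stable under translation by $\Gamma_+\times\N\simeq\N^{r+1}$. By Dickson's lemma, it consists of the translates of finitely many indices $(j_\nu,i_\nu,l_\nu)$. Let $H_\nu$ be the image under $\sigma^{-j_\nu}$ of the corresponding relation, and let $r_l=\inf\{i_\nu:l_\nu=l\}$.

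Let $G\in\cI$, and choose $\gamma\in\Gamma_+$ such that the indices in $\sigma^\gamma G$ belong to $\mathcal A$. If $\alpha=(j,i,l)$ is the greatest principal index in $\sigma^\gamma G$, some $\theta^{i'}\sigma^jH_\nu$ has the form $Y_\alpha-\varphi$, with only smaller indices of $\mathcal A$ in $\varphi$. We substitute $\varphi$ for $Y_\alpha$ and repeat. The greatest principal index decreases, so we arrive at an element of $\cI$ with no principal index. It is zero by Lemma~\ref{lemring}. This proves 1). A principal index $(j,i,l)$ has $i\ge r_l$. So, if $G$ involves only free variables, all the indices eliminated have $j<\gamma$, and $G$ lies in the ideal generated by the $\theta^i\sigma^jH_\nu$ with $j<0$.

For $r_l<\infty$, take first for $K_l$ one of the $H_\nu$ with greatest variable $Y_{(0,r_l,l)}$. By successive substitutions, any element whose variables have $j\le0$ is congruent modulo the $\theta^iK_l$ to an element involving only free variables. We reduce $Y_{(0,r_l,l)}-K_l$ in this way and obtain new elements $K_l$ as in 2). They have the same greatest variables, so they can be used for the same reduction. Reducing $H_\mu$ and applying the previous paragraph, we get 3).
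\end{proof}

\section{Linearized equations and $q-$Gevrey formal solutions}\label{seclin}

Let $\cD$ be the ring of finite sums $\sum a_{ij}\theta^i\sigma^j$ with $a_{ij}\in\K$ and $j\in\Gamma$. It has no zero divisors. The linearization of $G\in\cR$ is the row
$$
dG=\Big(\sum_{i,j}\widehat{\frac{\partial G}{\partial Y_{(j,i,l)}}}\,\theta^i\sigma^j\Big)_{1\le l\le m}\in\cD^m.
$$
For $G\in\cI$ and $a\in\cR$ we have $d(a\,\theta^i\sigma^jG)=\hat a\,\theta^i\sigma^j\,dG$. Hence $\cJ=d\cI$ is a left submodule of $\cD^m$. The elements used in part 1) of Proposition~\ref{propbasis} have distinct greatest variables, so their linearizations are independent over $\K$. Therefore
\begin{equation}\label{kerd}
G\in\cI\ \mbox{ and }\ dG=0\quad\Longrightarrow\quad G\in\cI^2.
\end{equation}

Let $c\ge0$. We give the monomial $t^e\theta^i\sigma^j$ the weight $e-cj$. For a nonzero operator or row $g$, we expand the coefficients in powers of $t$, and we let $\val_c(g)$ be the least weight that occurs and $\ini_c(g)$ the sum of the terms of that weight. We put $\val_c(0)=\infty$. The rules $\theta t=t(\theta+1)$ and $\sigma^jt=q^jt\sigma^j$ are homogeneous, so $\ini_c(Lg)=\ini_c(L)\ini_c(g)$. The {\it position} of a nonzero row $g$ is the number of the first nonzero entry of $\ini_c(g)$.

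\begin{lemma}\label{lemstandard}
There are finitely many nonzero $g_\nu\in\cJ$ such that every $g\in\cJ$ can be written as $\sum S_\nu g_\nu$, with $S_\nu\in\cD$ and $\val_c(S_\nu g_\nu)\ge\val_c(g)$.
\end{lemma}

\begin{proof}
For $j=\sum e_n\gamma_n\in\Gamma_+$, we give $\theta^i\sigma^j$ the degree $i+\sum e_n$. Let $\cJ_D$ be the finite dimensional $\K$-space of the rows in $\cJ$ with exponents in $\Gamma_+$ and degree at most $D$. After multiplication by some $\sigma^\gamma$, every $g\in\cJ$ belongs to some $\cJ_D$. Let $\bar\cJ_D$ be the $\C$-span of the $\ini_c(g)$, $g\in\cJ_D$. Let $x$ be a central indeterminate. The ring $\mathcal B$ generated over $\C[t,t^{-1},x]$ by $x\theta$ and the $x\sigma^{\gamma_n}$ is an iterated Ore extension, hence Noetherian. So the submodule $\bigoplus_D\bar\cJ_Dx^D$ of $\mathcal B^m$ is generated by finitely many elements $\ini_c(g_\nu)x^{D_\nu}$, with $g_\nu\in\cJ_{D_\nu}$.

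Given $g\in\cJ_D$, we can thus write $\ini_c(g)=\sum\bar S_\nu\ini_c(g_\nu)$, where $\bar S_\nu$ has degree at most $D-D_\nu$ and is homogeneous of weight $\val_c(g)-\val_c(g_\nu)$. The row $g-\sum\bar S_\nu g_\nu$ lies in $\cJ_D$ and has a greater value of $\val_c$. We iterate. The values of $\val_c$ on $\cJ_D$ lie in finitely many classes modulo $\mathbb Z$, so the process converges. It gives the required $S_\nu$, of degree at most $D-D_\nu$, but with coefficients in $\C((t))$. Now $g=\sum S_\nu g_\nu$ is a finite linear system over $\K$ for these coefficients, and $\K$ is dense in $\C((t))$. Hence its solutions in $\K$ are dense among those in $\C((t))$. The inequalities on $\val_c$ are open conditions, and the lemma follows.
\end{proof}

\begin{prop}\label{propsquare}
Let $c\ge0$, and let $\Lambda$ be the set of positions of the nonzero rows of $\cJ$. There exist elements $F_l\in\cI$, $l\in\Lambda$, and finitely many $G_\nu\in\cI$ such that:\\
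1) $dF_l$ has position $l$ and $\val_c(dF_l)=0$.\\
2) The $\theta^i\sigma^jG_\nu$ generate $\cI$.\\
3) For every $\mu$,
\begin{equation}\label{control}
p_\mu G_\mu=\sum_\nu S_{\mu\nu}G_\nu+\sum_{l\in\Lambda}Q_{\mu l}F_l+E_\mu.
\end{equation}
Here $E_\mu\in\cI^2$, the operators $S_{\mu\nu},Q_{\mu l}$ have coefficients in $\cR$, $\val_c(\hat S_{\mu\nu})>0$, and $p_\mu$ is a nonzero operator with constant coefficients. If $c>0$, then $p_\mu\in\C[\theta]$.
\end{prop}

\begin{proof}
We take for the $G_\nu$ the $H_\nu$ together with elements of $\cI$ whose linearizations are the $g_\nu$ of Lemma~\ref{lemstandard}. Applying to each of them a monomial $t^e\sigma^j$, we arrange that $\val_c(dG_\nu)=0$.

Suppose $c>0$. A homogeneous operator is a sum of terms $p(\theta)t^e\sigma^j$ in which $e$ determines $j$. The {\it breadth} of a row $g$ of position $l$ is the difference between the greatest and the least exponent $e$ in the $l-$th entry of $\ini_c(g)$. We choose $F_l$ as in 1) with $dF_l$ of least breadth. Let $g\in\cJ$ have position $l$ and $\val_c(g)=0$, and let $p(\theta)t^e\sigma^j$ be the term with greatest $e$ in the $l-$th entry of $\ini_c(g)$. For a suitable monomial $M=t^{e'}\sigma^{j'}$ of weight zero, the corresponding term for $M\,dF_l$ is $\tilde p(\theta)t^e\sigma^j$. Then $\tilde p(\theta)g-p(\theta)M\,dF_l$ has $\val_c>0$, or a greater position, or the same position and a smaller breadth. After finitely many steps we find $p_\mu\neq0$ in $\C[\theta]$ and $\hat Q_{\mu l}\in\cD$ with
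$$
\val_c\Big(p_\mu\,dG_\mu-\sum_l\hat Q_{\mu l}\,dF_l\Big)>0.
$$
If $c=0$, the homogeneous operators of weight zero are those with constant coefficients, and they commute. We choose any $F_l$ as in 1) and argue in the same way, with $M=1$ and with the whole $l-$th entries in place of $p$ and $\tilde p$.

By Lemma~\ref{lemstandard}, the row displayed above equals $\sum\hat S_{\mu\nu}\,dG_\nu$ with $\val_c(\hat S_{\mu\nu})>0$. We lift the coefficients from $\K$ to $\cR$ and apply (\ref{kerd}).
\end{proof}

We say that (\ref{main}) has {\it full rank} along $\hat X$ if the linearizations of its components form a matrix of rank $m$ over the skew field of fractions of $\cD$. The scalar case of the next statement is a qualitative form of the theorem of Zhang \cite{zh98}.

\begin{theo}\label{theoformal}
Let $\hat X$ be a formal solution of (\ref{main}).\\
1) If the system has full rank along $\hat X$, or if $m=1$ and $F\not\equiv0$, then $\hat X$ is $q-$Gevrey.\\
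2) In all cases, for every $N$ there is a $q-$Gevrey formal solution $\hat X'$ of (\ref{main}) with $T_N\hat X'=T_N\hat X$.
\end{theo}

\begin{proof}
We apply Proposition~\ref{propsquare} with $c=0$. Let $p_{l\alpha}$ be the constant term of the value of $\partial F_l/\partial Y_\alpha$. By Lemma~\ref{lemring}, $\partial F_l/\partial Y_\alpha\in p_{l\alpha}+t\cO_N$ for large $N$. Since $\hat F_l=0$, integration gives
$$
t^{-N}F_l=\sum_\alpha p_{l\alpha}Y_\alpha^{(N)}-tB_l,\qquad B_l\in\cO_N.
$$
We look for $\hat X'=T_N\hat X+\sum_{n\ge1}b_nt^{N+n}$, where the components of $b_n$ outside $\Lambda$ vanish. We write $G[\hat X']$ for the value of $G\in\cO_N[1/t]$ on this series. The equations $F_l[\hat X']=0$ say that $P(N+n)b_n$ is the coefficient of $t^{n-1}$ in $B[\hat X']$. Here $P(n)$ is a triangular matrix whose entries are finite combinations of the functions $n^iq^{jn}$, and those on the diagonal are not identically zero. For large $N$ the $b_n$ are therefore uniquely determined, and for some $\lambda>1$
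$$
|b_n|\le\lambda^{2n}\,[t^{n-1}]\,\bar B\Big(t,\sum_\nu|b_\nu|t^\nu\Big),
$$
where $\bar B(t,y)$ is a convergent majorant of the $B_l$ with all the $Y^{(N)}_\alpha$ set equal to $y$. If $\sum\nu_i\le n-1$, then $\sum\nu_i(\nu_i+1)\le n(n-1)$. So $\sum\lambda^{-n(n+1)}|b_n|t^n$ is majorized by the convergent solution of $y=t\bar B(t,y)$, and $\hat X'$ is $q-$Gevrey.

Under the hypotheses of 1), $\cJ$ contains for each $l$ a nonzero row supported in the $l-$th entry. (If $m=1$ and $\cI\ne0$, take any $dH_\nu$.) Then $\Lambda=\{1,\dots,m\}$, and $\hat X'=\hat X$ by uniqueness.

For 2), we express the $E_\mu$ quadratically, and the components of (\ref{main}) linearly, in terms of the $\theta^i\sigma^jG_\nu$. By Lemma~\ref{lemring}, for large $N$ the finitely many coefficients involved can be evaluated on $\hat X'$ with orders bounded below independently of $N$, and those of the $S_{\mu\nu}$ lie in $t\cO_N$. Let $n$ be the least order of the series $G_\nu[\hat X']$. We have $n\ge N-e$ and $\ord E_\mu[\hat X']\ge2n-e$, with $e$ independent of $N$. If $n$ were finite and $N$ large, (\ref{control}) would give $\ord(p_\mu G_\mu[\hat X'])>n$ for all $\mu$. This is impossible, since $p_\mu(t^n)\ne0$ for large $n$. So all the $G_\nu[\hat X']$ vanish, and $\hat X'$ solves (\ref{main}).
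\end{proof}

\section{Approximate extension of bounded holomorphic functions}\label{secext}

\begin{lemma}\label{lemext}
Let $\Omega\neq\C$ be a convex domain, $\rho>0$ and $\Omega_\rho=\{z:\dist(z,\Omega)<\rho\}$. There exist a bounded linear operator $\mathcal E:H^\infty(\Omega)\to H^\infty(\Omega_\rho)$ and $C>0$ such that
$$
|\mathcal Ef(z)-f(z)|\le Ce^{-\dist(z,\partial\Omega)}\|f\|,\qquad z\in\Omega.
$$
\end{lemma}

\begin{proof}
Let $\delta$ be the signed distance to $\partial\Omega$, positive inside. Let $\eta$ be a smooth function with values in $[0,1]$ and bounded gradient, equal to $1$ where $\delta\ge2$ and to $0$ where $\delta\le1$. For almost every $z'\in\Omega$, the gradient $\mathbf n(z')$ of $\delta$ is the inner unit normal of a supporting line at the boundary point nearest to $z'$. Put $\xi=(z-z')/\mathbf n(z')$. By convexity, $\delta(z)\le\delta(z')+\re\xi$ for all $z\in\C$. We define
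$$
\mathcal Ef(z)=\eta(z)f(z)-\frac1\pi\int_{1\le\delta(z')\le2}\frac{f(z')\,\bar\partial\eta(z')}{z-z'}\;e^{-\xi}\Big(1+\frac{\xi}{\rho+3}\Big)^{-2}dA(z').
$$
For $z\in\Omega_\rho$ we have $\re\xi\ge\delta(z)-2>-\rho-2$. So the factor $e^{-\xi}(1+\xi/(\rho+3))^{-2}$ is holomorphic in $z$, equals $1$ at $z=z'$, and is bounded by $Ce^{-\delta(z)}(1+|z-z'|)^{-2}$. The first two facts give $\bar\partial\mathcal Ef=0$ in $\Omega_\rho$. The third bounds the integral by $Ce^{-\delta(z)}\|f\|$. Finally, $|\eta f-f|\le e^{2-\delta}\|f\|$ in $\Omega$.
\end{proof}

The norm of $\mathcal E$ depends on $\Omega$, so we shall not be able to gain a contraction by shrinking the domain. The following lemma takes the place of that step.

\begin{lemma}\label{lemfix}
Let $\Omega$ be a domain in $\{\re z>0\}$, and let $\Psi$ map the closed unit ball of $H^\infty(\Omega)^n$ into $H^\infty(\Omega)^n$. Suppose that
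$$
|\Psi(0)(z)|\le\ell(z),\qquad|\Psi(V)(z)-\Psi(V')(z)|\le\ell(z)\|V-V'\|,
$$
where $\ell$ is bounded and $\limsup_{z\to\infty}\ell(z)<1/4$. Then, for some $\varepsilon>0$, the equation $V=(1-e^{-\varepsilon z})\Psi(V)$ has a solution in the ball.
\end{lemma}

\begin{proof}
Since $|1-e^{-\varepsilon z}|\le\min(2,\varepsilon|z|)$, we have $|1-e^{-\varepsilon z}|\,\ell(z)\le1/2$ on $\Omega$ for small $\varepsilon$. The right hand side is then a contraction of the ball into itself.
\end{proof}

\section{An auxiliary problem in weighted spaces of holomorphic functions}\label{secaux}

We put $t=q^{-\zeta}$, $u=\re\zeta$ and $v=\im\zeta$. Then $\theta=-h^{-1}\partial_\zeta$ and $\sigma^jf(\zeta)=f(\zeta-j)$, and sectors become half-strips. A property is said to hold {\it on $\Pi_a$} if it holds for large $u$ in every strip $|v|\le a'$ with $a'<a$. It holds {\it on $\Pi_*$} if it holds for large $u$ in every region $v^2\le Cu$. The constants may depend on the strip or the region, and all functions are assumed to be holomorphic there. For $c>0$ and $b\in\R$ we set
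$$
w_{c,b}(\zeta)=q^{-c\zeta^2/2}\zeta^{b\zeta},\qquad w_c=w_{c,0}.
$$
We write $f\preceq w_{c,b}$ if $|f(\zeta)|\le e^{Bu}w_{c,b}(u)$ for some $B$. On $\Pi_a$ and on $\Pi_*$ we have $|w_{c,b}(\zeta)|=e^{O(u)}w_{c,b}(u)$, and the relation $f\preceq w_{c,b}$ is preserved by $\theta$, by $\sigma^j$ and by multiplication by powers of $t$.

We write $X\sim\hat X$ if $X-T_n\hat X=O(t^{n+1})$ for all $n$. In this case, for $G\in\cR$, the substitution $Y_{(j,i,l)}=\theta^i\sigma^jX_l$ defines a function $G[X]\sim\hat G$. If moreover $U\preceq w_{c,b}$, then $G[X+U]-G[X]\preceq w_{c,b}$.

\begin{defin}
Let $F_l\in\cI$ for $l\in\Lambda\subset\{1,\dots,m\}$, and let $L_{ll'}$ be the entries of $dF_l$. The family $(F_l)$ is dominant at $c$ if all the $L_{ll}$ are nonzero and there are real numbers $\kappa_l$ with
\begin{equation}\label{dominant}
\val_c(L_{ll'})+\kappa_{l'}>\val_c(L_{ll})+\kappa_l,\qquad l,l'\in\Lambda,\ l\ne l'.
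\end{equation}
\end{defin}

This is an open condition on $c$. The family of Proposition~\ref{propsquare} is dominant at $c$: take $\kappa_l=l\kappa$ with $\kappa>0$ small.

\begin{prop}\label{propsolve}
Let $(F_l)$ be dominant at $c>0$. There exists $b_0>0$ such that, for all $a>0$ and $b\in\R$:\\
1) If $X\sim\hat X$ and $F_l[X]\preceq w_{c,b}$ on $\Pi_*$ for all $l$, there is $U\preceq w_{c,b}$ on $\Pi_a$ such that $F_l[X+U]\preceq w_{c,-b_0}$ on $\Pi_a$ for all $l$.\\
2) If $b\le-b_0$, $X\sim\hat X$ and $F_l[X]\preceq w_{c,b}$ on $\Pi_{a+1}$ for all $l$, there is $U\preceq w_{c,b}$ on $\Pi_a$ such that $F_l[X+U]\preceq w_{c'}$ on $\Pi_a$ for all $l$ and all $c'>0$.
\end{prop}

\begin{proof}
We prove both parts together, and we take $U_l=0$ for $l\notin\Lambda$.\medskip

\noindent{\it Normalization.} Write $\ini_c(L_{ll})=\sum_jp_{lj}(\theta)t^{e_j}\sigma^j$, where $p_{lj}\neq0$ has degree $d_{lj}$. Select the least $j$ for which $d_{lj}-bj$ is maximal, and replace $F_l$ by $\sigma^{-j}t^{-e_j}F_l$. This affects neither the hypotheses nor the conclusions. After renumbering, we have $\val_c(L_{ll})=0$ and
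$$
\ini_c(L_{ll})=p_{l0}(\theta)+\sum_{j\neq0}p_{lj}(\theta)t^{cj}\sigma^j,
$$
where $p_{l0}\ne0$ and
\begin{equation}\label{edge1}
d_{lj}-bj\le d_{l0},\quad\mbox{with strict inequality for }j<0.
\end{equation}
We fix $b_0$ so large that, whenever $b\le-b_0$, the greatest $j$ is the one selected and, after renumbering,
\begin{equation}\label{edge2}
3d_{lj}-bj<0\quad\mbox{for }j\ne0.
\end{equation}

\noindent{\it The domain.} In case 1) put $n=2$ and $g(u)=\lambda\log u$, where $\lambda>\max(0,b+b_0)$. In case 2) put $n=4$ and $g(u)=a$. Let
$$
\Delta=\{\zeta:\ u>u_0,\ |v|<g(u),\ \re\zeta^n>u_0^n\}.
$$
We fix a large $u_0$. Then $\Delta$ is stable under positive translations, and on $\Delta$ the arguments of the series that define the $F_l[X]$ stay in a compact part of their polydisc of convergence. The map $z=\zeta^n$ sends $\Delta$ conformally onto a domain $\Omega\subset\{\re z>0\}$, and we identify functions on $\Delta$ and on $\Omega$. The boundary of $\Omega$ consists of a vertical segment and two symmetric arcs. The tangent to the upper arc has argument $(n-1)\arctan(g/u)+\arctan g'$, which decreases to $0$. So $\Omega$ is convex.

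Let $j$ run over the finitely many exponents that occur in the $F_l$, and let $\zeta\in\Delta$, $|\xi|\le|\zeta|^{1-n}$. As $g'=O(u^{1-n})$, for large $u$ the point $\zeta-j+\xi$ is at distance $O(u^{1-n})$ from $\Delta$. Hence all the points $(\zeta-j+\xi)^n$ lie in some $\Omega_\rho$. For $V\in H^\infty(\Omega)$ put $\tilde V(\zeta)=(\mathcal EV)(\zeta^n)$, with $\mathcal E$ as in Lemma~\ref{lemext}. By the Cauchy estimates,
\begin{equation}\label{bernstein}
|\theta^i\sigma^j\tilde V|\le C_0|\zeta|^{(n-1)i}\|V\|\quad\mbox{on the whole of }\Delta,
\end{equation}
for the pairs $(i,j)$ that we need.\medskip

\noindent{\it The weights.} Let $\omega_l=\varepsilon_0e^{B\zeta}t^{\kappa_l}w_{c,b}$, where $B$ will be large and $\varepsilon_0$ small. Below, the constants $C_1,C_2$ do not depend on $B$ or $\varepsilon_0$, while $o(1)$ denotes a bounded function on $\Delta$ that tends to $0$ at infinity and may depend on them. A direct computation gives
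$$
\theta^i\sigma^j\omega_l=q^{j\kappa_l-cj^2/2}e^{-bj}\,e^{-Bj}\,t^{-cj}\zeta^{-bj}(c\zeta)^i\,\omega_l\,(1+o(1)).
$$
With (\ref{bernstein}) and Leibniz's rule, we get
\begin{equation}\label{jets}
|\theta^i\sigma^j(\omega_l\tilde V)|\le(C_1+o(1))\,e^{-Bj}|t|^{-cj}|\zeta|^{(n-1)i-bj}\,|\omega_l|\,\|V\|.
\end{equation}
Put $\mathcal N_l(U)=F_l[X+U]-p_{l0}(\theta)U_l$. For $V=(V_l)_{l\in\Lambda}$ in the unit ball, write $\omega\tilde V=(\omega_l\tilde V_l)$. Once $B$ is chosen, (\ref{jets}) shows that $\mathcal N_l(\omega\tilde V)$ is defined on all of $\Delta$ if $\varepsilon_0$ is small.

By the mean value formula, $\mathcal N_l(\omega\tilde V)-\mathcal N_l(\omega\tilde V')$ is obtained by applying a linear operator to $\omega(\tilde V-\tilde V')$. Uniformly in $V$ and $V'$, the coefficients of this operator are asymptotic to those of the row $dF_l$ with $p_{l0}(\theta)$ subtracted from its $l-$th entry. We bound each term by (\ref{jets}) and divide by $|\zeta|^{d_{l0}}|\omega_l|\,\|V-V'\|$. The entries $l'\neq l$ contribute a positive power of $|t|$, by (\ref{dominant}). So does the part of the $l-$th entry outside $\ini_c(L_{ll})$. The term $p_{lj}(\theta)t^{cj}\sigma^j$, $j\ne0$, contributes at most
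$$
(C_2+o(1))\,e^{-Bj}\,|\zeta|^{(n-1)d_{lj}-bj-d_{l0}}.
$$
In case 2) this tends to $0$, by (\ref{edge2}). In case 1), by (\ref{edge1}), either it tends to $0$, or $j>0$ and its upper limit is at most $C_2e^{-Bj}$. Also, $\mathcal N_l(0)/\omega_l=F_l[X]/\omega_l$ tends to $0$ if $B$ is large. Thus there is a bounded function $\ell$ such that
\begin{equation}\label{lip}
|\mathcal N_l(0)|\le\ell\,|\zeta|^{d_{l0}}|\omega_l|,\qquad
|\mathcal N_l(\omega\tilde V)-\mathcal N_l(\omega\tilde V')|\le\ell\,|\zeta|^{d_{l0}}|\omega_l|\,\|V-V'\|,
\end{equation}
and $\limsup\ell$ is as small as we wish when $B$ is large.\medskip

\noindent{\it The fixed point.} For $\beta\in\C$, a right inverse of $\theta-\beta$ is
\begin{equation}\label{inverse}
f\longmapsto h\int_0^\infty q^{\beta\tau}f(\zeta+\tau)\,d\tau.
\end{equation}
For any $e$ we have $\partial_u\log|\zeta^e\omega_l|=-(ch+o(1))u$. So (\ref{inverse}) transforms a bound $\ell|\zeta|^e|\omega_l|$ into a bound $\ell'|\zeta|^{e-1}|\omega_l|$, where $\ell'$ is bounded and $\limsup\ell'\le c^{-1}\limsup\ell$. Composing $d_{l0}$ such operators and dividing by a constant, we obtain a right inverse $\mathcal T_l$ of $p_{l0}(\theta)$. By (\ref{lip}), for large $B$ the map
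$$
\Psi_l(V)=-\omega_l^{-1}\,\mathcal T_l\,\mathcal N_l(\omega\tilde V)
$$
satisfies the hypotheses of Lemma~\ref{lemfix}. Let $V=(1-e^{-\varepsilon z})\Psi(V)$ and $U=\omega V$. Then $U\preceq w_{c,b}$, and on $\Pi_a$
$$
F_l[X+U]=\mathcal N_l(\omega V)-\mathcal N_l(\omega\tilde V)-p_{l0}(\theta)\big(e^{-\varepsilon\zeta^n}\omega_l\Psi_l(V)\big).
$$
On $\Pi_a$, the distance from $\zeta^n$ to $\partial\Omega$ is at least $\lambda u\log u$ in case 1), and at least a positive multiple of $u^3$ in case 2). By Lemma~\ref{lemext}, $V-\tilde V$ is $O(u^{-\lambda u})$ in case 1) and $O(e^{-\varepsilon'u^3})$ in case 2), for some $\varepsilon'>0$. The same bounds hold for $e^{-\varepsilon\zeta^n}$. Both conclusions follow.
\end{proof}

The next result passes from the square subsystem to all the relations.

\begin{prop}\label{propgain}
Let $c>0$ and let $(F_l)$ be given by Proposition~\ref{propsquare}. There exists $\varepsilon\in(0,c)$ such that the following holds for all $c_1\in(c-\varepsilon,c)$ and $a>0$. If, on $\Pi_a$, we have $X\sim\hat X$, $G[X]\preceq w_{c_1}$ for all $G\in\cI$, and $F_l[X]\preceq w_{2c_1}$ for all $l$, then $G[X]\preceq w_{c+\varepsilon}$ on $\Pi_a$ for all $G\in\cI$.
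\end{prop}

\begin{proof}
It is enough to bound the functions $g_\mu=G_\mu[X]$. By (\ref{control}), $p_\mu(\theta)g_\mu$ is the sum of a function $\preceq w_{2c_1}$ and of finitely many terms $A(\zeta)\,\theta^i\sigma^jg_\nu$. Since $\val_c(\hat S_{\mu\nu})>0$, there is $\eta>0$ such that $A=O(|t|^{c_1j+\eta})$ for all $c_1$ near $c$. Let $M\ge1$ be an upper bound for the numbers $i$ and $|j|+1$ in these terms. No nonzero solution of $p_\mu(\theta)g=0$ is $\preceq w_{c_1}$, so $g_\mu$ is recovered from $p_\mu(\theta)g_\mu$ by means of the operators (\ref{inverse}).

Fix $a'<a''<a$, and $B$ such that $|g_\mu|\le e^{Bu}w_{c_1}(u)$ for $|v|\le a''$ and large $u$. Let $\mathcal M(x,y)$ be the supremum of $\max_\mu|g_\mu|/(e^{Bu}w_{c_1}(u))$ over $u\ge x$, $|v|\le y$. The Cauchy estimates give
$$
\mathcal M(x,y)\le C\delta^{-M}q^{-\eta x}\,\mathcal M(x-M,y+\delta)+Cq^{-c_1x^2/4}
$$
for large $x$, $0<\delta\le1$ and $y+\delta\le a''$. We apply this $n=\lfloor x/(2M)\rfloor$ times, with $\delta=(a''-a')/n$. The first arguments stay above $x/2$, and $C\delta^{-M}q^{-\eta x/2}\le q^{-\eta x/3}$ for large $x$. Hence
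$$
\mathcal M(x,a')\le q^{-\eta xn/3}+2Cq^{-c_1x^2/16}.
$$
So $g_\mu\preceq w_{c_2}$ with $c_2=c_1+\min(\eta/(3M),c_1/8)$. If $\varepsilon$ is small, then $c_2\geq c+\varepsilon$ for all $c_1\in(c-\varepsilon,c)$.
\end{proof}

\section{Approximate solutions with arbitrary $q-$exponential decay}\label{secflat}

In this section $\hat X$ has order $(s,s')$ with $s>0$, and $W=w_{1/s,\,s'/s}$. We begin with a statement of Borel-Ritt type. Results of this kind are well known (see \cite{rsz} for $q-$Gevrey series). We give a proof because the estimates are needed on $\Pi_*$.

\begin{lemma}\label{lemBR}
There exists $X^0\sim\hat X$ on $\Pi_*$ such that:\\
1) Every $X$ with $X-X^0\preceq W$, on $\Pi_*$ or on a half-strip, satisfies (\ref{remainder}) there.\\
2) $G[X^0]\preceq W$ on $\Pi_*$ for every $G\in\cI$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{square}
M_n|t|^n=q^{-u^2/(2s)}\,q^{(u-sn)^2/(2s)}\,n!^{s'}.
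\end{equation}
By Stirling's formula, for every $\varepsilon>0$ we have $|\log n!-(u/s)\log u|\le\varepsilon(u-sn)^2+C_\varepsilon u$ for $n\ge0$, $u\ge2$. Hence
\begin{equation}\label{twosided}
e^{-Cu}\,q^{(u-sn)^2/(4s)}\le\frac{M_n|t|^n}{W(u)}\le e^{Cu}\,q^{(u-sn)^2/s}.
\end{equation}
Let $\lambda^2=1+h/s$, $\lambda>0$, and $\chi(\zeta)=\pi^{-1/2}\int_{-\infty}^{\lambda\zeta}e^{-x^2}dx$. Then $|\chi(\zeta)|$ for $u\le0$, and $|\chi(\zeta)-1|$ for $u\ge0$, are at most $e^{\lambda^2(v^2-u^2)}$. We set
$$
X^0=\sum_{n\ge0}f_nt^n\chi(\zeta-sn).
$$
By (\ref{twosided}) and the inequality $sn\le u+|u-sn|$, the series converges and
\begin{equation}\label{least}
|X^0-T_N\hat X|\le e^{O(u)}W(u)\quad\mbox{on }\Pi_*,\qquad N=\lfloor u/s\rfloor.
\end{equation}
The same bound holds whenever $N-u/s$ stays bounded.

1) The function $X$ also satisfies (\ref{least}). By (\ref{twosided}) and $u\le sn+|u-sn|$, for each $B$ we have $e^{Bu}W(u)\le CA^nM_n|t|^n$, with $C,A$ independent of $n$ and $u$. The terms $f_\nu t^\nu$ of $T_N\hat X-T_{n-1}\hat X$ have $\nu$ between $n$ and $u/s$. For these, (\ref{square}) gives $M_\nu|t|^\nu\le M_n|t|^nq^{-s(\nu-n)^2/2}(\nu!/n!)^{s'}$. Since $|\log(\nu!/n!)|\le\varepsilon(\nu-n)^2+C_\varepsilon(n+1)$, we get $|f_\nu t^\nu|\le CA^nM_n|t|^nq^{-s(\nu-n)^2/4}$. Summing over $\nu$ we obtain (\ref{remainder}). In particular $X^0\sim\hat X$.

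2) We may assume $G\in\cO_{N_0}$. By (\ref{least}) and the Cauchy estimates, it suffices to bound the value $G[T_N\hat X]$ of $G$ on the polynomial $T_N\hat X$, where $N=\lfloor u/s\rfloor$. The arguments of $G$ are then $t$ and components of the sums
$$
\sum_{N_0<n\le N}n^iq^{jn}f_nt^{n-N_0}.
$$
For $1\le\nu\le N$ we have $M_{\nu+N_0}\le C^\nu M_\nu$ and $M_\nu^{1/\nu}\le CM_N^{1/N}$. So these sums are uniformly small on the disc $|t|\le\rho_N=\varepsilon M_N^{-1/N}$, if $\varepsilon$ is small. On that disc $G[T_N\hat X]$ is holomorphic and bounded independently of $N$. It vanishes at $0$ to order at least $N-N_0$, because $\hat G=0$. For large $u$ we have $|t|\le\rho_N$, and the Schwarz lemma gives
$$
|G[T_N\hat X]|\le C(|t|/\rho_N)^{N-N_0}\le e^{O(u)}M_N|t|^N\le e^{O(u)}W(u).
$$
\end{proof}

\begin{theo}\label{theoflat}
For all $c>0$ and $a>0$ there exists $X^1$ such that, on $\Pi_a$, $X^1-X^0\preceq W$ and $G[X^1]\preceq w_c$ for every $G\in\cI$.
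\end{theo}

\begin{proof}
Let $c^*$ be the supremum of the numbers $c$ for which the statement holds for all $a$.

Take the family $(F_l)$ of Proposition~\ref{propsquare} for $c_0=1/s$. By Lemma~\ref{lemBR}, we can apply part 1) of Proposition~\ref{propsolve} to $X^0$, with $b=s'/s$ and with $a+1$ in place of $a$. We then apply part 2) with $b=\min(s'/s,-b_0)$. This gives $X$ on $\Pi_a$ with $X-X^0\preceq W$ and $F_l[X]\preceq w_{c'}$ for all $c'$. For $G\in\cI$ we have $G[X]\preceq W$, hence $G[X]\preceq w_{c_1}$ for all $c_1<c_0$. Proposition~\ref{propgain} shows that $c^*>c_0$.

Suppose that $c^*$ is finite. Take the family $(F_l)$ and the number $\varepsilon$ that correspond to $c^*$. Choose $c_1<c^*$, greater than $c_0$ and than $c^*-\varepsilon$, at which this family is still dominant. Let $X$ satisfy the statement on $\Pi_{a+1}$ for some $c\in(c_1,c^*)$. Then $F_l[X]\preceq w_{c_1,b}$ for every $b$. Part 2) of Proposition~\ref{propsolve}, applied at $c_1$, gives $U\preceq w_{c_1}$ with $F_l[X+U]\preceq w_{2c_1}$. We have $U\preceq W$, and $G[X+U]\preceq w_{c_1}$ for all $G\in\cI$. By Proposition~\ref{propgain}, $X+U$ satisfies the statement on $\Pi_a$ with $c=c^*+\varepsilon$. As $\varepsilon$ does not depend on $a$, this is a contradiction.
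\end{proof}

\section{Analytic solutions of the $q-$difference-differential system}\label{secfinal}

We first write the relations $K_l$ of Proposition~\ref{propbasis} as a system of first order. If $r_l=0$, we replace the equation $X_l=\varphi_l$ by $\theta X_l=\varphi_l^*$. Here $\varphi_l^*$ involves only free variables, and is obtained from $\theta\varphi_l$ by substituting $\varphi_{l'}$ for $Y_{(0,r_{l'},l')}$ whenever $1\le r_{l'}<\infty$. For functions $X\sim\hat X$ the new equations imply the old ones, because $\theta K_l[X]=0$ and $K_l[X]\sim0$ give $K_l[X]=0$. For the vector
$$
Z=(Z_{l,i})=(\theta^iX_l),\qquad r_l<\infty,\quad 0\le i<\max(r_l,1),
$$
we obtain a system, possibly empty,
\begin{equation}\label{leading}
\theta Z=\Phi(t,Z,\dots).
\end{equation}
The dots stand for finitely many $\theta^i\sigma^jZ_{l,0}$ {\it with $j<0$}, and finitely many $\theta^i\sigma^jX_l$ with $r_l=\infty$. The components of $\theta Z-\Phi$ belong to $\cI$.

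Let $\hat A$ be the Jacobian matrix $\partial\Phi/\partial Z$ along $\hat X$, the dots being held fixed. We use the formal theorem of Hukuhara and Turrittin (see \cite{wa,bal}): for some integer $e\ge1$ there is an invertible matrix $\hat P$ over $\C((t^{1/e}))$ such that
\begin{equation}\label{HT}
\hat P^{-1}\hat A\hat P-\hat P^{-1}\theta\hat P=\mathrm{diag}(\lambda_\mu)+B_0,
\end{equation}
where $\lambda_\mu\in t^{-1/e}\C[t^{-1/e}]$ and $B_0$ is constant.

\begin{defin}\label{defk}
We denote by $k$ the greatest degree of the $\lambda_\mu$ in $1/t$, and we put $k=0$ if they all vanish.
\end{defin}

\begin{lemma}\label{lemk}
Let $m=1$, and let $G\in\cI$ have linearization $dG=\sum_{j\le j_0}P_j\sigma^j$, where $P_j\in\K[\theta]$ and $P_{j_0}=\sum_{i\le n}a_i\theta^i$ with $a_n\ne0$. Then
$$
k\le\max\Big(0,\ \max_{i<n}\frac{\ord a_n-\ord a_i}{n-i}\Big).
$$
\end{lemma}

\begin{proof}
We linearize parts 1) and 3) of Proposition~\ref{propbasis} and iterate the latter. This shows that $r_1<\infty$, and that $dG-Q\,dK_1$ contains only exponents $j<j_0$ for some $Q\in\cD$. Let $P$ be the coefficient of $\sigma^0$ in $dK_1$. Comparing the terms of greatest exponent, we see that $P$ is a right factor of $\sigma^{-j_0}P_{j_0}\sigma^{j_0}$. The slopes of the Newton polygon of $P$ are therefore among those of $P_{j_0}$. Finally, $\hat A$ is the companion matrix of $P$ if $r_1\ge1$, and $\hat A=0$ if $r_1=0$.
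\end{proof}

We can now prove the main result.

\begin{theo}\label{theomain}
Let $\hat X\in\C[[t]]^m$ be a formal solution of (\ref{main}) of order $(s,s')$, and let $k$ be as in Definition~\ref{defk}. Let $S$ be a sector with any bisecting direction and with finite opening less than $\pi/k$. If $s=0$, assume also that the opening is less than $\pi s'$. Then, after reducing the radius of $S$, there is a holomorphic function $X:S\to\C^m$ such that:\\
1) The estimates (\ref{remainder}) hold on $S$ for some $\tilde C,\tilde A>0$.\\
2) For every $G\in\cI$, one has $G[X]=0$ on $S$ near $0$. In particular, $X$ solves (\ref{main}).
\end{theo}

\begin{proof}
After a rotation, $S$ is bisected by the positive axis. Choose $k'>k$, with $k'>1/s'$ if $s=0$, such that the opening of $S$ is less than $\pi/k'$. We use the variable $z=t^{-k'}$ and the weight $w=e^{-\phi}$, where
$$
\phi=b\log^2z\quad\mbox{if }s>0,\qquad\qquad\phi=b\,z^{1/(s'k')}\quad\mbox{if }s=0.
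$$

\noindent{\it The approximate solution.} If $s>0$, $b$ is a large number, which will depend only on the formal data and on $k'$. In $|\arg z|\le\pi/2$, $|w|$ is comparable to $w_c(u)$ with $c=2bhk'^2$, and we require $c>1/s$. Let $X^1$ be given by Theorem~\ref{theoflat} for $3c$ and a large $a$. If $s=0$, the Borel-Ritt-Gevrey theorem provides $X^1$ satisfying (\ref{remainder}) on a sector of opening greater than $\pi/k'$. Gevrey expansions are stable under derivation, division by $t$ and analytic composition, and a function with null expansion of Gevrey order $s'$ is $O(\exp(-b'|t|^{-1/s'}))$ for some $b'>0$ (see \cite{bal}). In this case we take $b$ small. In both cases
$$
G[X^1]=O(|w|^2),\qquad|\arg z|\le\pi/2,
$$
when $G$ is one of the $H_\nu$ or a component of $\theta Z-\Phi$. Let $Z^1$ be the vector $Z$ built from $X^1$. The components $X^1_l$ with $r_l=\infty$ will not be modified.\medskip

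\noindent{\it The equation for the correction.} Let $\beta<\pi/2$ be close to $\pi/2$, and let $\Omega=\{z:|\arg(z-R)|<\beta\}$ with $R$ large. For the exponents $j<0$ that occur, $\sigma^j$ multiplies $z$ by $q^{k'|j|}$, and this sends $\Omega$ to a subset at distance at least $1$ from $\partial\Omega$. Hence
\begin{equation}\label{inward}
|\theta^i\sigma^jV(z)|\le C|z|^i\|V\|,\qquad z\in\Omega,\quad V\in H^\infty(\Omega),
\end{equation}
with $C$ independent of $R$. Moreover,
\begin{equation}\label{ratio}
\sigma^jw/w=O(|z|^{-2bhk'|j|})\ \mbox{ if }s>0,\qquad \sigma^jw/w=O(|z|^{-n})\mbox{ for all }n\ \mbox{ if }s=0.
\end{equation}
Let $P$ be a truncation of $\hat P$ of high order, and let $A\sim\hat A$ be the Jacobian matrix along $Z^1$. By (\ref{HT}), $B=P^{-1}AP-P^{-1}\theta P-\mathrm{diag}(\lambda_\mu)$ is bounded. Define $\psi_\mu$ by $\theta\psi_\mu=\lambda_\mu+\theta\phi$. For $Z=Z^1+wPV$, the system (\ref{leading}) becomes
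\begin{equation}\label{eqV}
V_\mu'=\psi_\mu'\,\big(V_\mu+\Xi_\mu(V)\big),
\end{equation}
where the prime denotes $d/dz$ and
$$
\Xi_\mu(V)=\frac1{\theta\psi_\mu}\Big(BV+w^{-1}P^{-1}\big(\Phi[Z^1+wPV]-\theta Z^1-AwPV\big)\Big)_\mu.
$$
If $s=0$, we exclude the finitely many values of $b$ for which $\theta\phi$ cancels the leading term of some $\lambda_\mu$. Then either $z\psi_\mu'\sim a_\mu z^{\varrho_\mu}$ with $a_\mu\ne0$ and $0<\varrho_\mu\le1$, or $z\psi_\mu'=2b\log z$. In the latter case we put $a_\mu=1$ and $\varrho_\mu=0$. With $\alpha_\mu=\arg a_\mu\in[-\pi,\pi]$, we always have
\begin{equation}\label{argpsi}
|\theta\psi_\mu|\to\infty,\qquad\arg\psi_\mu'=\alpha_\mu-(1-\varrho_\mu)\arg z+o(1),\qquad z\to\infty.
\end{equation}

On the unit ball of $H^\infty(\Omega)$, both $|\Xi(0)(z)|$ and the Lipschitz constant of $V\mapsto\Xi(V)(z)$ are bounded by a function $\ell(z)$ which tends to $0$ and does not depend on $R$. Indeed, the term $BV$ is divided by $\theta\psi_\mu$. The error of $Z^1$ and the nonlinear terms carry a factor $w$. The terms with $j<0$ carry a factor $\sigma^jw/w$. By (\ref{inward}), all the other factors are $O(|z|^M)$ with $M$ independent of $b$. So the claim follows from (\ref{ratio}), provided that $b$ is large when $s>0$.\medskip

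\noindent{\it First correction.} We choose $\beta$ so that $|\alpha_\mu|\neq\pi/2+\varrho_\mu\beta$ for all $\mu$. The equation $V'=\psi_\mu'(V+f)$ is solved by
$$
\mathcal T_\mu f(z)=\int^ze^{\psi_\mu(z)-\psi_\mu(x)}\psi_\mu'(x)f(x)\,dx,
$$
where the path is chosen as follows.

(i) If $|\alpha_\mu|<\pi/2+\varrho_\mu\beta$, there is $\tau\in(-\beta,\beta)$ with $|\alpha_\mu+\tau|+(1-\varrho_\mu)\beta<\pi/2$. We integrate from infinity along the half-line that leaves $z$ in the direction $\tau$.

(ii) If $|\alpha_\mu|>\pi/2+\varrho_\mu\beta$, we integrate along the segment from $R$ to $z$. At a point $x$ of this segment, the argument of $\psi_\mu'(x)\,dx$ is $\alpha_\mu+\varrho_\mu\arg x+o(1)$ as $x\to\infty$.

\noindent By (\ref{argpsi}), there is $\delta>0$ such that $d\re\psi_\mu\le-\delta|d\psi_\mu|$ as we move towards $z$. In case (i) this holds on the whole path, so $\|\mathcal T_\mu\|\le1/\delta$ for all large $R$. In case (ii) it holds outside a bounded set, and that set contributes $O(e^{\re\psi_\mu(z)})\|f\|$, where $\re\psi_\mu(z)\to-\infty$. In both cases, for fixed $R$, $\mathcal T_\mu$ transforms the bound $\ell$ into a bounded function that tends to $0$.

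Lemma~\ref{lemfix} now gives $V$ with $V_\mu=(1-e^{-\varepsilon z})\mathcal T_\mu\Xi_\mu(V)$. The difference between the two sides of (\ref{eqV}) is $e^{-\varepsilon z}(\varepsilon\mathcal T_\mu\Xi_\mu(V)-\psi_\mu'\Xi_\mu(V))$. So $Z^2=Z^1+wPV$ solves (\ref{leading}) with an error $O(|e^{-\varepsilon z}|)$.\medskip

\noindent{\it Second correction.} We repeat the construction with $Z^2$ in place of $Z^1$, with a slightly smaller $\beta$, and with the weight $e^{-\varepsilon z/2}$. Since $k'>k$, we now have $\varrho_\mu=1$ and $\alpha_\mu=0$ for all $\mu$. Only case (i) occurs, and the norms of the $\mathcal T_\mu$ are bounded independently of $R$. For large $R$, the map $V\mapsto(\mathcal T_\mu\Xi_\mu(V))$ is thus a contraction of the unit ball into itself. Its fixed point gives an exact solution $Z$ of (\ref{leading}).

Put $X_l=Z_{l,0}$ if $r_l<\infty$, and $X_l=X_l^1$ otherwise. With the original weight $w$, we have $X-X^1=O(|z|^M|w|)$. If $s>0$, this implies $X-X^0\preceq W$, and 1) follows from Lemma~\ref{lemBR}. If $s=0$, the difference $X-X^1$ is exponentially small of order $1/s'$, and 1) follows as well. Furthermore, all the $K_l[X]$ vanish.\medskip

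\noindent{\it The remaining relations.} We decrease $\beta$ slightly once more. The functions $V_\mu=w^{-1/2}H_\mu[X]$ are bounded on $\Omega$. By part 3) of Proposition~\ref{propbasis}, $H_\mu[X]$ is a finite combination of the $\theta^i\sigma^jH_\nu[X]$ with $j<0$. Its coefficients are $O(|z|^{M'})$, where $M'$ depends only on the formal data and on $k'$. By (\ref{inward}) and (\ref{ratio}), with $b$ large if $s>0$, we get $\|V\|\le\frac12\|V\|$ for large $R$. So all the $H_\mu[X]$ vanish on $\Omega$. Since $\beta$ is close to $\pi/2$, $\Omega$ contains the image of the part of $S$ near $0$. Assertion 2) follows from part 1) of Proposition~\ref{propbasis}.
\end{proof}

Combining Theorems~\ref{theoformal} and~\ref{theomain}, we obtain the following.

\begin{corol}
1) Every formal power series solution of a scalar equation (\ref{main}) with $F\not\equiv0$, or of a system of full rank, is the asymptotic expansion of a holomorphic solution on every sector of sufficiently small opening and radius.\\
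2) Let $\hat X$ be a formal solution of an arbitrary system (\ref{main}), and let $N\in\N$. On every sector of sufficiently small opening and radius, the system has a holomorphic solution with a $q-$Gevrey asymptotic expansion that agrees with $\hat X$ up to order $N$.
\end{corol}

\noindent{\bf Remark:} The estimates (\ref{remainder}) imply that $\hat X$ has order $(s,s')$, so neither exponent can be improved. The bound $\pi/k$ cannot be increased in general. For Euler's equation $t^2X'+X=t$ one has $k=1$, and no solution is asymptotic to the formal one on a sector of opening greater than $\pi$ bisected by the negative axis.\medskip

\noindent{\bf Remark:} In \cite{lms}, the argument of $q$ is a rational multiple of $2\pi$. Such dilations are covered as well. Suppose that they all have the form $\eta^\nu q^j$, where $\eta$ is a primitive $n-$th root of unity and $q>1$. We take the $n$ functions $X(\eta^\nu t)$ as unknowns and the $n$ rotated equations as a system of the form (\ref{main}). Theorem~\ref{theomain} then gives a solution on the union of the $n$ rotations of any narrow sector.\medskip

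\noindent{\bf Remark:} The function $X$ satisfies all the analytic $q-$difference-differential relations of $\hat X$ with exponents in $\Gamma$, as a sum of $\hat X$ would. However, it is not unique in general, since $X(t)=tX(qt)$ already has infinitely many independent flat solutions on every sector. We do not claim that our construction is canonical. It remains open whether a summation process for all the systems (\ref{main}) selects a preferred solution, as multisummation does for ordinary differential equations \cite{br}.

\end{document}
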